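# The basin of attraction of the pseudo-Barenblatt profiles for the very fast $p$-Laplace evolution equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of $\partial_tu=\Delta_pu$ in $\mathbb R^N$, $N\ge2$, for $1<p\le p_c=\frac{2N}{N+1}$, with no symmetry assumption. For $p<p_c$ we give a necessary and sufficient condition for a bounded datum with a pseudo-Barenblatt tail to be attracted by a given profile. It holds for all such $p$ and $N$, including the range where the relative mass is not defined.

For $p=p_c$ a modulated pseudo-Barenblatt profile also attracts solutions of finite mass. We characterize the bounded data for which it does so in relative error. For compactly supported data the asymptotic profile is explicit, and it depends on two numbers: the mass, and an effective radius of the set where the datum is positive.

## 1. Introduction

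We consider the Cauchy problem
$$\partial_tu=\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)\quad\text{in }(0,\infty)\times\mathbb R^N,\qquad u(0)=u_0\ge0,\tag{CPLE}$$
with $N\ge2$ and $1<p\le p_c:=\frac{2N}{N+1}$.

For $p_c<p<2$, integrable solutions approach the Barenblatt solution of the same mass. Bonforte, Simonov and Stan [5] characterized the data for which this happens in relative error, and Bonforte, Chlebicka and Simonov [3] obtained rates. For $p\le p_c$ there is no fundamental solution and much less is known. Set
$$k=\tfrac1{2-p},\quad \sigma=p-1,\quad p'=\tfrac p{p-1},\quad \alpha=pk,\quad q=\alpha+p'=\tfrac{p}{(p-1)(2-p)},\quad \nu=N-q .$$
For $p<p_c$ let $T=(N(2-p)-p)^{-1}$ and $\tau=-T\log(1-t/T)$. For $p=p_c$ let $\tau=t$. Writing $u(t,x)=e^{-N\tau}v(\tau,e^{-\tau}x)$ turns (CPLE) into
$$\partial_\tau v=\Delta_pv+\operatorname{div}(yv),\qquad v(0)=u_0.\tag{R-CPLE}$$
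The *pseudo-Barenblatt profiles*
$$V_D(y)=\big(D+|y|^{p'}/\alpha\big)^{1-k},\qquad D>0,$$
are stationary solutions of infinite mass. We use the same formula for $D\le0$ wherever the bracket is positive. For $p<p_c$ the corresponding solutions of (CPLE) vanish at time $T$; other extinction times reduce to this one by scaling. We address the following question, which is (Q-3) in [3].

$$\textit{Which solutions are attracted by the profiles }V_D\textit{ when }1<p\le p_c\,?\tag{Q}$$

The answer in [3, Theorems 4 and 5] is conditional. It requires $\nu<0$, $p\ne\frac32$, and
$$V_{D_1}\le u_0\le V_{D_2}\quad\text{for some }D_1\ge D_2>0.\tag{H}$$
It also assumes several properties of the solution along the flow, which are verified there only for a class of radially decreasing data. The range $\nu\ge0$, an interval $[p_1,p_2]$ that appears when $N\ge6$, is left open for non-radial data. Solutions of finite mass at $p=p_c$ are not covered.

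### 1.1. The very fast diffusion range: $1<p<p_c$

For a positive function $v$ put
$$d[v](y)=v(y)^{-1/(k-1)}-|y|^{p'}/\alpha ,$$
so that $d[V_D]\equiv D$. We assume
$$u_0>0,\qquad u_0\in L^\infty(\mathbb R^N),\qquad d[u_0]\in L^\infty(\mathbb R^N).\tag{H$_0$}$$
For continuous positive data this just means $u_0=V_0+O(|x|^{-q})$ at infinity. It is weaker than (H), since $u_0$ may exceed even the singular profile $V_0$.

Let $\bar d_0(s)$ be the mean of $d[u_0]$ on the sphere $|x|=e^s$. For $\nu\ge0$ define
$$\mathfrak m(\theta)=\int_0^\infty\bar d_0(s)\,e^{-\frac{(s-\nu\theta)^2}{4\theta}}ds\Big/\int_0^\infty e^{-\frac{(s-\nu\theta)^2}{4\theta}}ds .$$
The condition that selects the profile is
$$\int_{\mathbb R^N}(u_0-V_D)\,dx=0\quad\text{if }\nu<0,\qquad\qquad\lim_{\theta\to\infty}\mathfrak m(\theta)=D\quad\text{if }\nu\ge0.\tag{1.1}$$

**Theorem 1.** *Let $1<p<p_c$, $D>0$, and let $u_0$ satisfy* (H$_0$). *Then $v(\tau)\to V_D$ in $L^1_{\rm loc}(\mathbb R^N)$ if and only if $u(T)\equiv0$ and* (1.1) *holds.*

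*In that case $v(\tau)/V_D\to1$ uniformly on $\{|y|\ge r\}$ for every $r>0$. If moreover $v$ is bounded, the convergence is uniform on $\mathbb R^N$, and when $\nu<0$*
$$\|v(\tau)/V_D-1\|_{L^\infty(\mathbb R^N)}\le Ce^{-c\tau},\qquad c=c(N,p)>0.\tag{1.2}$$

Under (H) the criterion involves the datum alone.

**Corollary 2.** *Let $1<p\le p_c$ and assume* (H). *Then $v(\tau)/V_D\to1$ uniformly on $\mathbb R^N$ if and only if* (1.1) *holds. If $\nu<0$, exactly one $D$ satisfies* (1.1), *and* (1.2) *holds.*

**Remark 1.1.** For $\nu<0$ this removes every assumption made along the flow in [3]. For $\nu\ge0$, hypothesis (H) does not imply convergence: if $\bar d_0(s)=2+\sin\log s$ for large $s$, then $\mathfrak m$ has no limit.

### 1.2. The critical exponent: $p=p_c$

Here $\alpha=N$, $k=\frac{N+1}2$ and $\sigma=\frac{N-1}{N+1}$. An integrable solution conserves its mass $M>0$ [21], so it cannot converge to a fixed $V_D$. It does converge once the amplitude and the scale of the profile are allowed to vary. For $R>1$ set
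$$\mathcal U_R(t,x)=\Big(\frac{\sigma t}{\log(R+|x|)}\Big)^kV^R(x),\qquad V^R(x)=N^{k-1}\big(R^{p'}+|x|^{p'}\big)^{1-k}.$$
Note that $V^R=V_D$ with $D=R^{p'}/N$. Let
$$S(t)=N\Big(\frac{|\mathbb S^{N-1}|\,(\sigma t)^k}{(k-1)M}\Big)^{\frac1{k-1}},$$
which is a multiple of $t^{1/\sigma}$.

**Theorem 3.** *Let $p=p_c$ and $0\le u_0\in L^1\cap L^\infty(\mathbb R^N)$ with $M>0$. There is a function $R(t)>1$ such that*
$$\Big\|\frac{u(t)}{\mathcal U_{R(t)}(t)}-1\Big\|_{L^\infty(\mathbb R^N)}\longrightarrow0\quad\text{as }t\to\infty\tag{1.3}$$
*if and only if*
$$\|u_0\|_{\mathcal X}:=\sup_{r\ge e}\,(\log r)^{\frac{N-1}2}\int_{|x|>r}u_0\,dx<\infty .$$
*In that case one can take $\log R(t)=S(t)(1+O(1/t))$.*

This is the counterpart at $p_c$ of the characterization in [5]. For compactly supported data we can compute $R(t)$. Let $\gamma=\int_{\mathbb R}\big(\mathbf 1_{z>0}-(1+e^{-p'z})^{1-k}\big)dz$.

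**Theorem 4.** *Let $u_0$ be as in Theorem 3, with $\Omega_0=\{u_0>0\}$ bounded. Then* (1.3) *holds with*
$$R(t)=e^{\frac1N-\gamma}\,\rho(\Omega_0)\,S(t)^{1/p}\,e^{S(t)} .$$
*The number $\rho(\Omega_0)\in(0,\infty)$ depends only on the set $\Omega_0$. It is monotone under inclusion, invariant under isometries, and satisfies $\rho(\lambda\Omega_0)=\lambda\rho(\Omega_0)$.*

For example, if $N=3$ and $p=\frac32$, then $S=3\pi t^2/M$ and
$$\|u(t)\|_\infty\sim\frac{M}{4\pi e\rho^3}\,S^{-3}e^{-3S}.$$
So, in contrast with the range $p>p_c$, the solution never forgets the support of its datum. Without any condition on the tail we still obtain the following.

**Corollary 5.** *Let $p=p_c$ and $0\le u_0\in L^1(\mathbb R^N)$ with $M>0$. Then*
$$\|u(t)-\mathcal N(t)\|_{L^1}\to0,\qquad\text{where }\ \mathcal N(t,x)=\Big(\frac{\sigma t}{\log|x|}\Big)^kV_0(x)\,\mathbf 1_{\log|x|>S(t)} .$$
*If $u_0$ is bounded, then $\log\|u(t)\|_\infty\sim-NS(t)$.*

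*Related results and method.* For the fast diffusion equation $\partial_tu=\Delta u^m$, attraction by pseudo-Barenblatt profiles was proved in [2, 8], and rates were studied in [4, 12]. Radial solutions of (CPLE) reduce to a weighted equation of that type [14], but non-radial ones do not. The entropy we use comes from [2, 3], and our use of $L^1$ contraction follows [18]. The criterion (1.1) for $\nu\ge0$ is in the spirit of [19] for the heat equation and of [6] for the KPP equation.

The work closest to Section 1.2 concerns $m=\frac{N-2}N$. There King [17] gave a formal description, and Galaktionov, Peletier and Vázquez [13] found the leading term of $\log\|u(t)\|_\infty$ for radial solutions. The picture of a rarefaction wave in the variable $\log|x|$, ending at a front, is theirs.

Our main task is to show that the front has bounded width without using symmetry or any linear structure. We trap it between two barriers, as in [7, 11], and show that at least one of them is always gaining on the other.

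**Organization.** Section 2 collects known facts. Theorem 1 and Corollary 2 are proved in Section 3. Section 4 contains barriers and upper bounds for $p=p_c$, and Section 5 proves convergence in relative error. Section 6 locates the front and completes the remaining proofs. Section 7 lists open problems.

## 2. Preliminary information

### 2.1. Comparison and regularity

Solutions are the weak solutions of [10]. Ordered data give ordered solutions, and $\|u(t)\|_\infty\le\|u_0\|_\infty$. We write $\mathcal A(\xi)=|\xi|^{p-2}\xi$ and use the following facts, valid for $1<p<2$.

**(P1)** A weak subsolution stays below a weak supersolution in a space-time domain if it does so on the parabolic boundary [9, 16]. For unbounded domains it suffices that the subsolution tend to zero at infinity, locally uniformly in time, because constants can be added to the supersolution.

**(P2)** If $|u|\le\Lambda$ in $(-1,0]\times B_1$, then $u$ and $\nabla u$ are Hölder continuous in $(-\frac14,0]\times B_{1/2}$, with exponent and norms depending only on $N,p,\Lambda$. This is [15, Theorem 1.1], combined with [16].

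**(P3)** If $u(t_0)\le\lambda$ in $B_r(x_0)$, then $u(t)\le\lambda+C(t-t_0)^kr^{-\alpha}$ in $B_{r/2}(x_0)$ for $t>t_0$. Indeed, $\lambda+Ct^k(1-|x|^{p'})^{-\alpha}$ is a supersolution in $B_1$ when $C$ is large.

**(P4)** For $t_1<t_2$ one has [9, Chapter VII]
$$\int_{B_r}u(t_1)\le C\int_{B_{2r}}u(t_2)+C(t_2-t_1)^kr^{N-\alpha}.$$

**(P5)** Integrable solutions form an $L^1$ contraction semigroup, and $t^{-k}u(t,x)$ is nonincreasing in $t$ [1]. If $u_0\in L^1\cap L^\infty$, then $\Delta_pu(t)$ is the right derivative of $u$ in $L^2$ for every $t>0$ [22]. Hence $\Delta_pu(t)\le ku(t)/t$ for every $t>0$.

Equation (R-CPLE) is autonomous, so on every interval $[\tau_0,\tau_0+1]$ the same smooth change of variables takes it to (CPLE). Thus (P1) and (P2) apply to $v$ with constants independent of $\tau_0$. The equation is also invariant under $v\mapsto v_r:=r^\alpha v(\tau,ry)$.

### 2.2. Entropy

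Let $v>0$ solve (R-CPLE). Put $d=d[v]$ and $\pi=(k-1)d+|y|^{p'}/p'$. Then
$$\partial_\tau v=\operatorname{div}\mathbf F,\qquad\mathbf F=\mathcal A(\nabla v)+yv=-v\big(\mathcal A(\nabla\pi)-y\big).$$
Given $D>0$ and a nonincreasing Lipschitz function $\psi$, set
$$H=\int_{V_D(y)}^{v}\psi\big(z^{-1/(k-1)}-|y|^{p'}/\alpha\big)dz,\qquad I=|\psi'(d)|\,v\,\nabla d\cdot\big(\mathcal A(\nabla\pi)-y\big).$$
Testing the equation with $\zeta\psi(d)$, where $\zeta\in C^1_c(\mathbb R^N)$, gives
$$\frac{d}{d\tau}\int\zeta H=-\int\zeta I-\int\psi(d)\,\mathbf F\cdot\nabla\zeta\tag{2.1}$$
in integrated form. Since $y=\mathcal A(\nabla|y|^{p'}/p')$, we have $I\ge0$, and $I$ vanishes only where $\psi'(d)\nabla d=0$. A solution with $\nabla d\equiv0$ on a connected set has $\mathbf F=0$, so it is a stationary profile there.

## 3. The basin of attraction below the critical exponent

In this section (H$_0$) holds, and constants may depend on $u_0$.

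### 3.1. A priori bounds

**Lemma 3.1.** *Let $K=\|d[u_0]\|_\infty$ and $r_0=2(\alpha K)^{1/p'}$. Then $|d|\le K$ for all $\tau$. If $p<p_c$, then $v\le C|y|^{-N}$ for $|y|\le r_0$. If in addition $u(T)\equiv0$, then*
$$\int_{B_r}v(\tau)\le Cr^{N-\alpha}\quad\text{for all }r,\tau>0.\tag{3.1}$$

*Proof.* Compare $v$ from below with $V_K$, and from above with $V_{-K}$ in $\{|y|>r_0/2\}$. For $|y|\le r_0/2$ the bound $d\ge-K$ is trivial.

Let $p<p_c$, so that $(T-t)^k=T^ke^{-(N-\alpha)\tau}$. Given $|x|\ge2r_0$, let $t_0$ be the time at which $e^\tau=|x|/(2r_0)$. Then $u(t_0)\le C|x|^{-N}$ in $B_{|x|/2}(x)$, and (P3) gives $u(t,x)\le C|x|^{-N}$ for $t_0\le t<T$. For $|x|\le2r_0$ this bound follows from $u\le\|u_0\|_\infty$. This proves the second claim. Finally, (3.1) is (P4) with $t_2=T$. ∎

In particular, for every $D\ge0$,
$$|v/V_D-1|\le C_D|y|^{-p'}\quad\text{for }|y|\ge r_0.\tag{3.2}$$
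By (P2), every sequence $v(\tau_n+\cdot)$ with $\tau_n\to\infty$ has a subsequence that converges, together with its gradient, locally uniformly in $\mathbb R\times(\mathbb R^N\setminus\{0\})$. We call its limit a *limit solution*.

### 3.2. The evolution of the tail

Let $s=\log|y|$ and $s_0=\log 2r_0$. Define $\eta$ by $v=V_0-(k-1)\alpha^k|y|^{-q}\eta$, so that $\eta=d+O(|y|^{-p'})$ for $|y|\ge r_0$. Let $f(\tau,s)$ be the spherical mean of $\eta$.

**Lemma 3.2.** *For $\tau\ge0$, $r\ge2r_0$ and $s\ge s_0$,*
$$\int_\tau^{\tau+1}\!\!\int_{r<|y|<3r}\frac{|\mathbf F|}r\le Cr^\nu,\tag{3.3}$$
$$q\,\partial_\tau f=e^{-\nu s}\partial_s\big(e^{\nu s}(\partial_sf+E)\big),\qquad\int_\tau^{\tau+1}\!\!\int_s^{s+1}|E|\le Ce^{-p's}.\tag{3.4}$$
*Moreover, if $\tau_n,s_n\to\infty$, a subsequence of the translates of $\eta$ by $(\tau_n,s_n)$ converges locally uniformly to a constant.*

*Proof.* By (3.2), $h=v_r-V_0$ is $O(r^{-p'})$ on $\{\frac12\le|y|\le4\}$. Put
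$$\delta\mathcal A=\mathcal A(\nabla v_r)-\mathcal A(\nabla V_0),\qquad\mathcal D=\delta\mathcal A\cdot\nabla h .$$
Since $|\nabla V_0|\asymp1$ on this annulus, $\mathcal D\ge c\min\{|\nabla h|^2,|\nabla h|^p\}$. Hence
$$|\delta\mathcal A|^2+\big|\delta\mathcal A-D\mathcal A(\nabla V_0)\nabla h\big|\le C\mathcal D.\tag{3.5}$$
Test $\partial_\tau h=\operatorname{div}(\delta\mathcal A+yh)$ with $\zeta^2h$, where $\zeta$ is a cut-off, and absorb the cross term using (3.5). We get
$$\int_\tau^{\tau+1}\!\!\int_{1<|y|<3}\mathcal D\le Cr^{-2p'}.$$
After scaling back, the first term of (3.5) gives (3.3).

The second term of (3.5) bounds the error made in linearizing the flux. Since $|\nabla V_0|^{p-2}=|y|^2/\alpha$ and $\sigma/\alpha=1/q$, the linearized equation is
$$q\,\partial_\tau\eta=\partial_s^2\eta+\nu\,\partial_s\eta+\sigma^{-1}\Delta_{\mathbb S^{N-1}}\eta.\tag{3.6}$$
Averaging over spheres gives (3.4).

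By (P2), $\nabla v_r\to\nabla V_0$ locally uniformly in $y\neq0$ as $r\to\infty$, uniformly for $\tau\ge1$. So the bounded functions $r^{p'}h$ solve linear uniformly parabolic equations in divergence form, whose coefficients converge to those of the linearized equation. By the De Giorgi–Nash theorem, the translates of $\eta$ subconverge to a bounded solution of (3.6) on $\mathbb R^2\times\mathbb S^{N-1}$. Such a solution is constant, by the gradient bound for the heat semigroup. ∎

**Proposition 3.3.** *Let $\nu\ge0$ and assume* (3.1). *Then*
$$\lim_{\ell\to\infty}\ \limsup_{\tau\to\infty}\ \sup_{|y|=e^\ell}\big|d(\tau,y)-\mathfrak m(\tau/q)\big|=0 .$$

*Proof.* Let $\Gamma(\theta,s)=(4\pi\theta)^{-1/2}e^{-s^2/4\theta}$. By the last claim of Lemma 3.2, we may replace $d(\tau,y)$ by $\int_{s_0}^\infty\Gamma(1,s-\ell)f(\tau,s)\,ds$. For $0\le\tau'\le\tau$ put $\theta=1+(\tau-\tau')/q$.

*Case $\nu>0$.* The function $\chi=\Gamma(\theta,s-\ell-\nu(\theta-1))$ solves the adjoint equation $q\chi_{\tau'}+\chi_{ss}-\nu\chi_s=0$. For $0<\mu<\min\{p',\nu/2\}$ it satisfies
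$$|\chi|+|\chi_s|\le Ce^{\mu(s-\ell)-\mu(\nu-2\mu)\theta}.$$
Test (3.4) with $\zeta(s)\chi$, where $\zeta$ vanishes near $s_0$ and equals $1$ beyond $s_0+1$. The terms containing $E$, $\zeta'$ or $\zeta''$ add up to $O(e^{-\mu\ell})$, uniformly in $\tau$. So $\int\zeta\chi f\,ds$ changes by $O(e^{-\mu\ell})$ between $\tau'=0$ and $\tau'=\tau$.

*Case $\nu=0$.* Take $\chi=\Gamma(\theta,s-\ell)+\Gamma(\theta,s+\ell-2s_0)$ for $s\ge s_0$, so that $\chi_s(s_0)=0$. Extend $\chi$ by its boundary value to $B_{2r_0}$ and use it as a test function in (R-CPLE). Let $m(\tau')$ be the mass of $v$ in $B_{2r_0}$, divided by $(k-1)\alpha^k|\mathbb S^{N-1}|$. We obtain
$$\frac d{d\tau'}\Big(\int_{s_0}^\infty\chi f\,ds-m\,\chi(s_0)\Big)=-\frac1q\int_{s_0}^\infty\chi_sE\,ds-m\,\partial_{\tau'}\chi(s_0).$$
Here $m$ is bounded by (3.1). The supremum and the total variation in time of $\chi(s_0)$ are $O(1/\ell)$. Also $|\chi_s|\le C(s-s_0)\theta^{-3/2}$, with an extra factor $e^{-c\ell^2/\theta}$ when $s\le\ell/2$. By (3.4), $\int_{s_0}^\infty\chi f\,ds$ therefore changes by $O(1/\ell)$.

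In both cases, fix $\ell$ and let $\tau\to\infty$. At $\tau'=0$ the weight approaches, in $L^1$, the normalized Gaussian that defines $\mathfrak m(\tau/q)$, and its mass escapes to infinity. Since $f(0,s)-\bar d_0(s)\to0$ as $s\to\infty$, the integral at $\tau'=0$ equals $\mathfrak m(\tau/q)+o(1)$. ∎

### 3.3. Proof of Theorem 1 and Corollary 2

If $\nu<0$, then (3.2) and (3.3) show that $\int(v-V_D)$ is finite and constant in time.

*Step 1: necessity.* Let $v\to V_D$ in $L^1_{\rm loc}$. Then $\int_{B_r}u(t)=\int_{B_{re^{-\tau}}}v(\tau)\to0$ for every $r$, so $u(T)\equiv0$. If $\nu<0$, (3.2) upgrades the convergence to $L^1$, and (1.1) follows. If $\nu\ge0$, every limit solution equals $V_D$, and Proposition 3.3 gives (1.1).

*Step 2: sufficiency when $\nu<0$.* Use (2.1) with $\psi(d)=D-d$. As $d$ is bounded, $0\le H\le C|v-V_D|$, and (3.3) allows us to let $\zeta\to1$. Thus
$$\frac d{d\tau}\int H=-\int I,\tag{3.7}$$
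and $\int_0^\infty\!\int I<\infty$. Every limit solution therefore has $\nabla d=0$, and equals $V_{D'}$ for some $D'\ge0$. By (3.1) and (3.2) the convergence takes place in $L^1$. Hence $\int(u_0-V_{D'})=0$ and $D'=D$.

*Step 3: sufficiency when $\nu\ge0$.* Fix $\varepsilon>0$. By Proposition 3.3, for every large $\ell$ we have $|d-D|<\varepsilon$ on $\partial B_{e^\ell}$ for all large $\tau$. Take
$$\psi(d)=\operatorname{sign}(D-d)\,(|d-D|-\varepsilon)_+ .$$
Then $H\ge0$, and $\psi(d)$ vanishes near that sphere. So (2.1) holds in $B_{e^\ell}$ with $\zeta=1$, and $I$ is integrable in that ball up to $\tau=\infty$. For a limit solution, $\psi(d)$ is thus constant in space in the punctured ball, and zero on its boundary. So $|d-D|\le\varepsilon$ there. Letting $\ell\to\infty$ and $\varepsilon\to0$ shows that the limit is $V_D$.

In both cases, local uniform convergence and (3.2) give convergence in relative error on $\{|y|\ge r\}$. Then (3.1) gives convergence in $L^1_{\rm loc}$. If $v$ is bounded, (P2) also applies near the origin, and the convergence is uniform on $\mathbb R^N$.

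*Step 4: the rate.* Let $\nu<0$ and let $v$ be bounded. By scaling we may take $D=1$. For large $\tau$ we have $\frac12V_1\le v\le2V_1$, and the constants in the next two displays then depend only on $N,p$.

Applying (P2) to $v$ and to $v_r$ gives $|\nabla v|\le C(1+|y|)^{-\alpha-1}$, that is, $|\nabla\pi|\le C(1+|y|)^{p'-1}$. Therefore
$$I\ge c\,(1+|y|)^{2-q}|\nabla d|^2 .$$
By the mean value theorem, $V_1-v=\omega\,(d-1)$ with $\omega\asymp(1+|y|)^{-q}$, and $H\asymp\omega(d-1)^2$. Since $\int\omega(d-1)=0$,
$$\int H\le C\min_{a\in\mathbb R}\int\frac{(d-a)^2}{(1+|y|)^q}\le C\int(1+|y|)^{2-q}|\nabla d|^2\le C\int I .$$
The middle step is the Hardy–Poincaré inequality for $q>N$ [2, 4].

By (3.7), $\int H$ decays exponentially. It controls $\|v-V_1\|_2^2$, and hence $\|v-V_1\|_\infty^{N+2}$ by the gradient bound. With (3.2), the relative error is at most $C(r^\alpha e^{-c\tau}+r^{-p'})$ for every large $r$. Optimizing in $r$ gives (1.2).

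*Step 5: Corollary 2.* Under (H) we have $V_{D_1}\le v\le V_{D_2}$. So $v$ is bounded, and $u(T)\equiv0$ if $p<p_c$. For $p=p_c$ we have $\nu<0$, and Steps 2 and 4 apply with boundedness in place of (3.1). When $\nu<0$, the function $D\mapsto\int(u_0-V_D)$ is continuous and strictly increasing, and it vanishes in $[D_2,D_1]$. ∎

## 4. Barriers and upper bounds at the critical exponent

From now on $p=p_c$ and $0\le u_0\in L^1\cap L^\infty$, with $M>0$. In this section $C$ and $c$ depend only on $N$.

The equation is invariant under $u\mapsto A^{-1}r^Nu(A^{1/k}t,rx)$. We have $\Delta_pV^R=R\,\partial_RV^R\le0$. Hence $AV^{R(t)}$ is a solution when $\dot R/R=A^{-1/k}$.

Put $s=\log|x|$ and $w=u/V_0$. Let $\underline w(t,s)$ and $\overline w(t,s)$ be the minimum and maximum of $w$ on the sphere $|x|=e^s$. For radially decreasing functions,
$$(\partial_t-\Delta_p)(V_0w)=V_0\,\mathcal L[w],\qquad\mathcal L[w]=w_t+\partial_s\big(w-w_s/N\big)^\sigma .$$

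### 4.1. Barriers

For $\phi=(\sigma t/G(s))^k$ put $\varepsilon=kG'/G$. Using $\phi^\sigma=\phi G/(\sigma t)$,
$$\mathcal L[\phi]=\frac\phi t\Big(k-G\varepsilon\big(1+\tfrac\varepsilon N\big)^\sigma+\frac{G\varepsilon'}N\big(1+\tfrac\varepsilon N\big)^{\sigma-1}\Big).$$
Choose $G^\pm(s)=s-\frac1p\log s\pm s^{-1/2}$, and call the resulting functions $\phi^\pm$. Since $k\sigma+1=k=N/p$,
$$\mathcal L[\phi^\pm]=\frac{k\phi^\pm}t\Big(1-(G^\pm)'-\frac1{ps}+O\Big(\frac{\log s}{s^2}\Big)\Big)=\pm\frac{k\phi^\pm}{2t}\,s^{-3/2}(1+o(1)).\tag{4.1}$$
Fix $s_*$ large. For $s\ge s_*$, the function $K\phi^+$ is a supersolution if $K\ge1$, and $\vartheta\phi^-$ is a subsolution if $\vartheta\le1$. So are their translates. We write $\phi_b(t,s)=\phi^-(t,s+b)$.

**Lemma 4.1.** *Let $\vartheta\le1$ and $s_1+b\ge s_*$. If $\underline w(t,s)\ge\vartheta\phi_b(t,s)$ holds at $s=s_1$, it holds for all $s\ge s_1$.*

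*Proof.* At the fixed time $t$, the function $z=\vartheta\phi_bV_0$ satisfies $\Delta_pz\ge kz/t$ and vanishes at infinity. By (P5), $\Delta_pu\le ku/t$. Apply elliptic comparison. ∎

**Lemma 4.2.** *There is $\epsilon_0>0$ such that, whenever $\lambda r^N\le t^k$,*
$$|\{u(t)>\lambda\}\cap B_r|\le Cr^N\big(\inf_{B_r}u(t)/\lambda\big)^{\epsilon_0}.$$
*In particular $u>0$ for $t>0$.*

*Proof.* By (P5), $U=\min\{u(t),\lambda\}$ satisfies $-\Delta_pU+kr^{-p}U^{p-1}\ge0$. The weak Harnack inequality [20] gives $r^{-N}\int_{B_r}U^{\epsilon_0}\le C\inf_{B_r}U^{\epsilon_0}$. Now use Chebyshev's inequality. ∎

**Lemma 4.3.** *If $u_0=0$ outside $B_r$, then $w\le C\,(t/\log(|x|/r))^k$ for $|x|\ge2r$.*

*Proof.* By scaling let $r=1$. Property (P3) gives $w\le Ct^k$ for $|x|\ge2$. For $s\ge s_*$, compare $w$ with $K\phi^+$, where $K$ is large. ∎

### 4.2. Upper bounds

There is no $L^1$–$L^\infty$ smoothing at $p_c$. The next lemma replaces it.

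**Lemma 4.4.** *Let $\Omega$ be open, $\|u(t_1)\|_\infty\le2^n\lambda$, and for $0\le j<n$ let*
$$m_j=|\{x\in\Omega:u(t_1,x)>2^{j-k-1}\lambda\}| .$$
*Suppose that $C_0\sum_j(2^j\lambda m_j)^{1/k}\le t_2-t_1\le t_1$, where $C_0=C_0(N)$. Then $u(t_2,x)\le2^k\lambda$ whenever $\operatorname{dist}(x,\Omega^c)>C_0\sum_jm_j^{1/N}$. Moreover,*
$$\sum_j(2^j\lambda m_j)^{1/k}\le Cn^\sigma\Big(\int_{\Omega\cap\{u(t_1)>2^{-k-1}\lambda\}}u(t_1)\Big)^{1/k}.\tag{4.2}$$

*Proof.* Let $\lambda_j=2^j\lambda$. By (P2) and scaling there is $\delta_0>0$ with the following property. If $u\le2^{k+1}\lambda_j$ in $(t-\lambda_j^{1/k}r^p,t]\times B_r(x)$ and $u(t,x)>\lambda_j$, then $u(t)>\lambda_j/2$ in $B_{\delta_0r}(x)$.

By (P5), $u(t')\le2^ku(t)$ for $t_1\le t\le t'\le2t_1$. In particular $|\{u(t)>\lambda_j/2\}\cap\Omega|\le m_j$ for $t\in[t_1,2t_1]$.

Define $r_j$ by $|B_{\delta_0r_j}|=2m_j$. Suppose that $u\le\lambda_{j+1}$ at some time on a subset of $\Omega$. Then $u\le2^{k+1}\lambda_j$ there until time $2t_1$. After a further time $\lambda_j^{1/k}r_j^p=C(\lambda_jm_j)^{1/k}$, the property above forces $u\le\lambda_j$ at all points at distance more than $r_j$ from the complement of that subset. (If $m_j=0$, this bound is immediate.) Iterate from $j=n-1$ down to $j=0$, and apply (P5) once more to reach $t_2$.

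Estimate (4.2) is Hölder's inequality, since $1-1/k=\sigma$. ∎

**Proposition 4.5.** *If $\|u_0\|_{\mathcal X}<\infty$, there is $T_1$ such that $w(t,s)\le\phi^+(t+T_1,s)$ for all $s\ge s_*$ and all large $t$.*

*Proof.* Let $\Lambda=1+\|u_0\|_{\mathcal X}$. We fix $t_1\ge1$ below. Let $|x_0|=r=e^s$, with $s$ large depending on $t_1$ and $u_0$, and let $\Omega=B_{r/2}(x_0)$. Apply Lemma 4.3 to the datum $u_0\mathbf 1_{B_{\sqrt r}}$, and use $L^1$ contraction. This gives
$$\int_{|x|>r}u(t_1)\le C(\Lambda+t_1^k)s^{1-k},\qquad\int_\Omega u(t_1)\le C\Lambda s^{1-k}.\tag{4.3}$$
If $\underline w(t_1,s)\ge\phi^-(t_1,\epsilon s)$, Lemma 4.1 shows that the first integral is at least $ct_1^k(\epsilon s)^{1-k}$. This contradicts (4.3) when $\epsilon$ is small. Hence $\underline w(t_1,s)\le C_1s^{-k}$, with $C_1=C_1(\Lambda,t_1)$.

Apply Lemma 4.4 with $\lambda=Ks^{-k}r^{-N}$ and $n\le2Ns$. If $2^{j-k-1}\lambda(2r)^N\le1$, Lemma 4.2 gives $m_j\le Cr^N(C_1/(2^jK))^{\epsilon_0}$. For the other $j$, (4.3) gives $m_j\le C\Lambda s^{1-k}/(2^j\lambda)$. Summing two geometric series,
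$$C_0\sum_jm_j^{1/N}\le Cr\Big((C_1/K)^{\epsilon_0/N}+(\Lambda s^{1-k})^{1/N}\Big)<\frac r2$$
when $K$ and $s$ are large. By (4.2) and (4.3), the time required is at most
$$Cs^\sigma(\Lambda s^{1-k})^{1/k}=C\Lambda^{1/k}.$$
We take $t_1$ larger than this number.

Thus $\overline w(2t_1,s)\le C_2s^{-k}$ for all large $s$. Since $u$ is bounded, for large $T_1$ the claimed bound holds at $t=2t_1$, and also on $s=s_*$. Conclude by (P1). ∎

## 5. Convergence in relative error at the critical exponent

Assume $\|u_0\|_{\mathcal X}<\infty$. Let $\Phi(t,s)=(\sigma t/s)^k$, and write $V_0(r)$ for the value of $V_0$ at radius $r$. By Proposition 4.5,
$$\overline w(t,s)\le(1+o(1))\Phi(t,s)\quad\text{as }t,s\to\infty.\tag{5.1}$$
Define the *back of the front*, $X(t)>0$, by
$$\|u(t)\|_\infty=\Phi(t,X)\,V_0(e^X).$$
By (P5), $X$ is nondecreasing. It tends to infinity because $u$ is bounded.

Call $b\in\mathbb R$ *admissible* if there is $t_0>0$ such that $\underline w(t_0,s)\ge\phi_b(t_0,s)$ for all large $s$. By positivity and Lemma 4.1, every large $b$ is admissible. Fix an admissible $b$. Constants may now depend on $u_0$ and $b$.

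### 5.1. The two ends of the front

The back of the front moves fast whenever the solution ahead of it is small.

**Lemma 5.1.** *There is $\delta\in(0,2^{-k})$ with the following property for large $t$ and $a$. Suppose that $a\le X(t)$, that $a+1\le Y\le2a$, and that $\underline w(t,s)\le\delta\phi_b(t,s)$ for $a/2\le s\le Y$. Then*
$$X\Big(t+\frac{\sigma t}{16}\,\frac{Y-a}a\Big)\ge Y-C .$$

*Proof.* Let $A=\Phi(t,a)$. By (5.1), $w\le2^{k+1}A$ for $s\ge a/2$. We apply Lemma 4.4 with $\Omega=\mathbb R^N$, $\lambda=AV_0(e^Y)$ and $n\le C(Y-a)$.

For a level $\lambda'=2^{j-k-1}\lambda$, define $r$ by $2^{k+1}AV_0(r)=\lambda'$. Then $a-C\le\log r\le Y+C$, and $\{u(t)>\lambda'\}\subset B_r$. The hypothesis at $s=\min\{\log r,Y\}$ gives $\inf_{B_r}u\le C\delta\lambda'$. Also $\lambda'r^N=CA\le t^k$. So Lemma 4.2 yields $2^j\lambda m_j\le C\delta^{\epsilon_0}A$.

The time required in Lemma 4.4 is therefore at most $C\delta^{\epsilon_0/k}(Y-a)t/a$, with $C$ independent of $\delta$. Choose $\delta$ small. At the stated time, $\|u\|_\infty\le2^kAV_0(e^Y)$, which gives the claim. ∎

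Fix this $\delta$. Choose numbers with
$$\sigma<\frac{1-\delta^\sigma}{1-\delta}<c_*<c_1<c_2<1 .$$
Let $W$ solve
$$W-W'/N=\big(1-c_*(1-W)\big)^{1/\sigma},\qquad W(0)=\delta .$$
By concavity, $1-c_*(1-W)<W^\sigma$ on $[\delta,1)$, and the two sides meet transversally at $W=1$. So $W$ increases to $1$ on $[0,\infty)$, and $W'\asymp1-W$ decays exponentially.

**Lemma 5.2.** *There is $Y_*$ such that, if $Y(t)\ge Y_*$ and $\sigma t\dot Y\ge c_1Y$, then $\phi_b(t,s)W(s-Y(t))$ is a subsolution for $s>Y(t)$.*

*Proof.* Write $\phi=\phi_b$ and $\varepsilon=-\phi_s/\phi=O(1/s)$. Let
$$j(W,\varepsilon)=\Big(\big(1-c_*(1-W)\big)^{1/\sigma}+\varepsilon W/N\Big)^\sigma .$$
This function is smooth on $[\delta,1]\times[0,1]$, and $j_W=c_*+O(\varepsilon)$. We have
$$\mathcal L[\phi W]=\frac kt\phi W+\phi^\sigma\big(j_\varepsilon\varepsilon'-\sigma\varepsilon j\big)+\big(\phi^\sigma j_W-\phi\dot Y\big)W' .$$
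At $W=1$ the first two terms add up to $\mathcal L[\phi]$. In general they differ from it by $O((1-W)\phi/t)=O(W'\phi/t)$. By (4.1),
$$\mathcal L[\phi W]\le\frac\phi{\sigma t}\Big(\big(c_*s-c_1Y+C\big)W'(s-Y)-cs^{-3/2}\Big).$$
Let $Y$ be large. Where $c_*s-c_1Y+C>0$ we have $s-Y\ge cs$, so $W'\le Ce^{-cs}$. Hence the right-hand side is negative everywhere. ∎

Take $Y_*$ large enough for the arguments below. Define the *head of the front* by
$$Z(t)=\min\big\{Y\ge Y_*:\ \underline w(t,s)\ge\phi_b(t,s)W(s-Y)\text{ for all }s\ge Y\big\}.$$
It is finite at $t_0$, because $b$ is admissible. Evaluating at $s=Z$ shows that $X\le Z+C$ for large $t$. The definition bounds $u$ from below on an annulus, so Lemma 4.2 gives, for each $\ell\geq0$,
$$u(t)\ge c_\ell\,\phi_b(t,Z)V_0(e^Z)\quad\text{in }B_{e^{Z+\ell}}.\tag{5.2}$$

**Lemma 5.3.** *There is $h_0>0$ such that:*

1. *$X(te^{\sigma h})\ge e^{c_2h}X(t)-C$ for large $t$ and $0\le h\le h_0$;*
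2. *$Z(te^{\sigma h})\le e^{2h}(Z(t)+C)$ for $t\ge t_0$ and $h\ge0$;*
3. *if $\underline w\ge\delta\phi_b$ along the curve $Y(t')=Z(t)(t'/t)^{c_1/\sigma}$ for $t\le t'\le t_1$, then $Z(t_1)\le Y(t_1)$.*

*Proof.* (1) Choose $\epsilon>0$ with $(1+\epsilon)^{-1/k}>c_2$. Let $a=X(t)$ and $A=(1+\epsilon)\Phi(t,a)$. Use (5.1) for $s\ge a$, and the definition of $X$ for $s\le a$. This gives $u(t)\le AV^R$, with $\log R=a-C$. By comparison, the same bound holds at $t'=te^{\sigma h}$ with
$$\log R=a-C+A^{-1/k}(t'-t)\ge a-C+(1+\epsilon)^{-1/k}ah\ge ae^{c_2h}-C ,$$
provided $h$ is small. Now take the supremum in $x$.

(2) Let $Y(t')=(Z(t)+L)(t'/t)^{2/\sigma}$, and set $A(t')=\frac12\phi_b(t',Y(t'))$. Since $Y$ is large, $\dot A\le0$ and $\dot Y\ge A^{-1/k}$. Hence $u_1=AV^{e^Y}$ is a subsolution. By Lemma 5.2, so is $u_2=V_0\phi_bW(s-Y)$ for $s>Y$.

Choose $L_1$ with $W(L_1)=\frac34$. At $s=Y$ we have $u_1/V_0=2^{-k}\phi_b>\delta\phi_b$, so $u_1>u_2$. At $s=Y+L_1$ we have $u_2>u_1$. Consider the function equal to $u_1$ for $s\le Y$, to $\max\{u_1,u_2\}$ for $Y\le s\le Y+L_1$, and to $u_2$ beyond. It is a subsolution in $\mathbb R^N$.

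At time $t$ it lies below $u$. Indeed, $u_2\le u$ by the definition of $Z$. For $Z+L_1\le s\le Y+L_1$ we have $w\ge\frac34\phi_b\ge A$, so $u_1\le u$. For $s\le Z+L_1$, the inequality $u_1\le u$ follows from (5.2) when $L$ is large. By (P1), $Z(t')\le Y(t')$.

(3) This is Lemma 5.2 and (P1) in the region $s>Y(t')$. ∎

### 5.2. The front has bounded width

**Proposition 5.4.** *The difference $Z(t)-X(t)$ is bounded as $t\to\infty$.*

*Proof.* Put
$$g=\log(Z/X),\qquad\kappa=\frac{c_2-c_1}{16},\qquad\ell_0=\min\{h_0,\kappa\},\qquad\ell=\min\{g(t),\ell_0\}.$$

*Claim.* There is $L_2$ with the following property. If $t$ is large and $\ell X(t)\ge L_2$, then for some $h\in\{\ell/8,\ell/4\}$,
$$g(te^{\sigma h})\le g(t)-\kappa\ell,\qquad Z(te^{\sigma h})\le e^\ell Z(t).\tag{5.3}$$

The second inequality follows from Lemma 5.3(2). For the first, consider the curve $Y(t')$ of Lemma 5.3(3), for $t\le t'\le te^{\sigma\ell/8}$.

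If $\underline w\ge\delta\phi_b$ all along it, take $h=\ell/8$. Parts (1) and (3) give
$$g(te^{\sigma h})\le g(t)-2\kappa\ell+C/X(t).$$

Otherwise $\underline w<\delta\phi_b$ at some point $(t_1,Y(t_1))$ of the curve. By Lemma 4.1, the same inequality holds at time $t_1$ for $X(t)/2\le s\le Y(t_1)$. Apply Lemma 5.1 at time $t_1$, with $a=X(t)$ and $Y=ae^\ell\le Z(t)$. Since $e^\ell-1\le2\ell$ and $X$ is nondecreasing, we get $X(te^{\sigma\ell/4})\ge ae^\ell-C$. With $h=\ell/4$, part (2) gives
$$g(te^{\sigma h})\le g(t)-\ell/2+C/X(t).$$
In both cases the Claim follows for large $L_2$.

Starting from a large time, define $t_{n+1}=t_ne^{\sigma h}$. Take $h$ from the Claim when it applies, and $h=1/X(t_n)$ otherwise. We distinguish three kinds of step.

- If $g\ge\ell_0$, the step lowers $g$ by $\kappa\ell_0$. So $g<\ell_0$ after finitely many steps.
- If $g<\ell_0$ and the Claim applies, then $g$ decreases. By (5.3), $Zg$ does not increase, since $e^{\ell_0}(1-\kappa)\le1$.
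- If the Claim does not apply, then $g<L_2/X$. By Lemma 5.3(2), the step ends with $Zg\le C$ and $g<\ell_0$.

Thus $Z-X\le Zg\le C$ at all the times $t_n$. For large $n$ the steps satisfy $c/X(t_n)\le h\le C/X(t_n)$. The lower bound shows that $t_n\to\infty$. The upper bound, Lemma 5.3(2) and the monotonicity of $X$ show that $Z-X\le C$ between consecutive times as well. ∎

Consequently there is $L$ such that, for large $t$,
$$\underline w(t,s)\ge\phi_b(t,s)\,W(s-X(t)-L)\quad\text{for }s\ge X(t)+L.\tag{5.4}$$

### 5.3. The shape of the front

**Proposition 5.5.** *The limit* (1.3) *holds with $R(t)=e^{X(t)}$.*

*Proof.* Let $t_n\to\infty$, $X_n=X(t_n)$ and $A_n=\Phi(t_n,X_n)$. Consider the solutions
$$u_n(\tau,y)=A_n^{-1}e^{NX_n}\,u\big(t_n+A_n^{1/k}\tau,\ e^{X_n}y\big),\qquad A_n^{1/k}=\sigma t_n/X_n=o(t_n).$$
By Lemma 5.3(2) and Proposition 5.4, the monotone functions $X(t_n+A_n^{1/k}\tau)-X_n$ are locally bounded in $\tau$. Along a subsequence they converge pointwise to a function $a(\tau)$. By (P2), along a further subsequence $u_n$ converges locally uniformly to a solution $\bar u$ on $\mathbb R\times\mathbb R^N$.

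By (5.1), (5.2) and (5.4), after enlarging $L$ we have $\|\bar u(0)\|_\infty=V_0(1)$ and
$$cV^{e^{a(\tau)}}\le\bar u\le\min\{V_0,V_0(e^{a(\tau)})\},\qquad\frac{\bar u}{V_0}\ge W(\log|y|-a(\tau)-L),\tag{5.5}$$
the last inequality holding where the argument of $W$ is nonnegative.

The function $v(\tau,y)=e^{N\tau}\bar u(\tau,e^\tau y)$ solves (R-CPLE), and $d[v]\ge0$. By (5.5), $\|v(\tau)-V^{e^{a(\tau)-\tau}}\|_1\le C$ for all $\tau\in\mathbb R$. Also $v_r\to V_0$ on annuli as $r\to\infty$, locally uniformly in $\tau$. By (P2) the gradients converge too, so the flux of $v_r$ tends to zero. Since $\alpha=N$, this allows us to let $\zeta\to1$ in (2.1) for every bounded $\psi$.

Letting $\psi\to\operatorname{sign}(D-\cdot)$ shows that $\|v(\tau)-V^R\|_1$ is nonincreasing for each $R$. Now $\|V^R-V^{R'}\|_1$ is a fixed multiple of $|\log(R/R')|$. It follows that $a(\tau)-\tau$ is bounded on $\mathbb R$. By (5.5), $v\asymp V^1$, and $|v-V^1|$ is dominated by an integrable function independent of $\tau$.

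Next take $\psi(d)=e^{-d}$ for $d\ge0$. Then $\int H$ is bounded, so $\int_{\mathbb R}\int I<\infty$. Hence, along a sequence $\tau\to-\infty$, the translates of $v$ converge to a solution with $\nabla d=0$, that is, to some $V^R$. The convergence holds in $L^1$ by domination. Since $\|v(\tau)-V^R\|_1$ is nonincreasing, $v\equiv V^R$. The value of $\|\bar u(0)\|_\infty$ forces $R=1$.

The sequence $t_n$ was arbitrary. So $u/\mathcal U_{R(t)}\to1$ uniformly on $\{|x|\le KR(t)\}$, for each $K$. On $\{|x|\ge KR(t)\}$, (5.1) and (5.4) bound the relative error by $CK^{-c}+o(1)$. Let $K\to\infty$. ∎

## 6. The position of the front

### 6.1. Proof of Theorem 3

Let $\tilde w$ be the spherical mean of $w$, and let $A=\Phi(t,X)$. Conservation of mass reads
$$\int_{\mathbb R}\tilde w\,ds=\frac{(\sigma t)^k}{k-1}\,S^{1-k}.\tag{6.1}$$
By Proposition 5.5, for fixed $\ell$,
$$\int_{-\infty}^{X+\ell}\tilde w\,ds=A\big(\ell-\gamma+\epsilon_\ell+o(1)\big),\qquad\text{where }\epsilon_\ell\to0\text{ as }\ell\to\infty.\tag{6.2}$$
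For $G=G^\pm$ we have $1=G'\big(1+\frac1{pG}+O(s^{-3/2})\big)$. Since $pk=N$, this gives
$$\int_z^\infty G^{-k}ds=\frac1{k-1}\Big(z-\frac1p\log z-\frac1N+o(1)\Big)^{1-k}\quad\text{as }z\to\infty.\tag{6.3}$$
Estimate $\int_{X+\ell}^\infty\tilde w$ from above by Proposition 4.5, and from below by (5.4). Then (6.1)–(6.3) give
$$S=X\Big(1+O\Big(\frac1t\Big)+O\Big(\frac{\log X}X\Big)\Big).$$
As $S$ is a multiple of $t^{1/\sigma}$ and $1/\sigma>1$, we get $X=S(1+O(1/t))$. With Proposition 5.5, this proves sufficiency.

Conversely, (1.3) implies $\int_{|x|>r}u(t)\le C(\log r)^{1-k}$ for some fixed $t$ and all $r\ge e$. The solution with datum $u_0\mathbf 1_{|x|>r^2}$ lies below $u$ and conserves its mass. By (P3) it is at most $Ct^kr^{-2N}$ in $B_r$. Therefore
$$\int_{|x|>r^2}u_0\le\int_{|x|>r}u(t)+Ct^kr^{-N},$$
and $\|u_0\|_{\mathcal X}<\infty$. ∎

### 6.2. Proof of Theorem 4

*Step 1: the effective radius.* Let $\Omega_0\subset B_{r_1}$. Put $F=\sup_{t>0}t^{-k}w(t)$, and
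$$\underline F(s)=\sup_{t>0}t^{-k}\underline w(t,s),\qquad\overline F(s)=\sup_{t>0}t^{-k}\overline w(t,s).$$
By Lemma 4.3 these are finite for large $s$ and tend to zero. So for large $s$ we can define $b^\pm(s)\ge s_*-s$ by
$$\underline F(s)=\phi^-(1,s+b^-(s)),\qquad\overline F(s)=\phi^+(1,s+b^+(s)).$$
Clearly $b^+\le b^-$.

By Lemma 4.1, every $b>b^-(s)$ is admissible, and $b^-$ is nonincreasing. Applying (P1) outside the sphere $|x|=e^{s_1}$ gives
$$w(t,s)\le\phi^+(t,s+b^+(s_1))\quad\text{for all }s\ge s_1,\ t>0.\tag{6.4}$$
Hence $b^+$ is nondecreasing, and both functions have finite limits.

We now use Aleksandrov's reflection argument. If $|x'|\ge|x|+2r_1$, then $B_{r_1}$ lies on the same side as $x$ of the hyperplane bisecting $x$ and $x'$. Comparing $u$ with its reflection gives $u(t,x')\le u(t,x)$. Thus $\overline F(s')\le(1+Ce^{-s})\underline F(s)$ when $e^{s'}=e^s+2r_1$. So the two limits coincide; call them $b_*$. Setting $\rho=e^{-b_*}$, we have
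$$F(x)=\sigma^k\Big(\log\frac{|x|}\rho-\frac1p\log\log|x|+o(1)\Big)^{-k}\quad\text{as }|x|\to\infty.\tag{6.5}$$

Let $\hat u_0$ be another datum, with $\{u_0>0\}\subset\{\hat u_0>0\}$ up to a null set. The solution with datum $\min\{u_0,j\hat u_0\}$ lies below $j\hat u(j^{-1/k}t)\le t^k\hat FV_0$. Letting $j\to\infty$ gives $F\le\hat F$ almost everywhere. So $\rho$ depends only on $\Omega_0$, and is monotone. The other two properties follow from (6.5) and the symmetries of the equation.

*Step 2: the mass balance.* Let $b$ be admissible. By (5.4),
$$\int_{X+\ell}^\infty\tilde w\,ds\ge\int_{X+\ell}^\infty\phi_b\,ds-CAe^{-c\ell}.$$
Add (6.2). Moving the lower limit of the last integral by a bounded amount $z$ changes it by $-Az(1+o(1))$. So (6.1) becomes
$$\frac{S^{1-k}}{k-1}\ge\int_{X+b+\gamma+\epsilon'_\ell+o(1)}^\infty(G^-)^{-k}ds,\qquad\text{where }\epsilon'_\ell\to0\text{ as }\ell\to\infty .$$
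Use (6.3) and $X/S\to1$, and let $\ell\to\infty$. We find
$$\liminf_{t\to\infty}\Big(X-S-\frac1p\log S\Big)\ge\frac1N-\gamma-b.\tag{6.6}$$
Using (6.4) in place of (5.4) bounds the upper limit by $\frac1N-\gamma-b^+(s_1)$. Letting $b\downarrow b_*$ and $s_1\to\infty$ gives
$$X=S+\frac1p\log S+\frac1N-\gamma+\log\rho+o(1).$$
Finally, $\mathcal U_R/\mathcal U_{R'}\to1$ uniformly when $R\to\infty$ and $R/R'\to1$. ∎

### 6.3. Proof of Corollary 5

For bounded compactly supported data, the $L^1$ convergence follows from (1.3) and $X/S\to1$. The profiles $\mathcal N$ of masses $M$ and $M'$ are at $L^1$ distance $|M-M'|$. So density and $L^1$ contraction give the general case.

Let $u_0$ be bounded, and fix $\epsilon\in(0,1)$. The ball of radius $e^{(1+\epsilon)S}$ carries a fixed positive fraction of the mass of $\mathcal N$. Hence $\|u(t)\|_\infty\ge c_\epsilon e^{-N(1+\epsilon)S(t)}$ for large $t$.

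For the upper bound, apply Lemma 4.4 with $\Omega=\mathbb R^N$, $\lambda=e^{-NS(t)}$ and $n\le CS(t)$. Since $\|\mathcal N(t)\|_\infty=o(\lambda)$, the integral in (4.2) is at most $2\|u(t)-\mathcal N(t)\|_1=o(1)$. The time required is thus $o(S^\sigma)=o(t)$. Therefore $\|u((1+\epsilon)t)\|_\infty\le2^ke^{-NS(t)}$ for large $t$. Let $\epsilon\to0$. ∎

## 7. Comments, extensions, and open problems

(i) In Theorem 1 the gradients converge too. Applying (P2) to $v_r$ shows that $|y|\,|\nabla v-\nabla V_D|/V_D\to0$ uniformly on $\{|y|\ge r\}$, for each $r>0$.

(ii) No decay condition can replace compact support in Theorem 4. Suppose that $u_0>0$ everywhere and $\|u_0\|_{\mathcal X}<\infty$. Comparison with the data $u_0\mathbf 1_{B_r}$, whose effective radius is $r\rho(B_1)$, shows that every $b$ is admissible. By (6.6), $R(t)/(S^{1/p}e^S)\to\infty$.

(iii) Outside the class (H), the condition $u(T)\equiv0$ in Theorem 1 is implicit. It cannot be dropped, since adding a large compactly supported bump to $u_0$ postpones extinction. We do not decide whether a solution that vanishes at $T$ and satisfies (1.1) can be unbounded near $y=0$.

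(iv) Theorem 1 does not treat tails outside (H$_0$), and the rate in (1.2) is not claimed to be optimal.

(v) The effective radius $\rho$ behaves like a logarithmic capacity. It would be interesting to characterize it variationally, and to know whether balls minimize it among sets of given volume.

## References

1. Ph. Bénilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in *Contributions to Analysis and Geometry*, Johns Hopkins Univ. Press, 1981.
2. A. Blanchet, M. Bonforte, J. Dolbeault, G. Grillo, J. L. Vázquez, Asymptotics of the fast diffusion equation via entropy estimates, *Arch. Ration. Mech. Anal.* 191 (2009).
3. M. Bonforte, I. Chlebicka, N. Simonov, Refined asymptotics for the Cauchy problem for the fast $p$-Laplace evolution equation, arXiv preprint, 2024.
4. M. Bonforte, J. Dolbeault, G. Grillo, J. L. Vázquez, Sharp rates of decay of solutions to the nonlinear fast diffusion equation via functional inequalities, *Proc. Natl. Acad. Sci. USA* 107 (2010).
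5. M. Bonforte, N. Simonov, D. Stan, The Cauchy problem for the fast $p$-Laplacian evolution equation. Characterization of the global Harnack principle and fine asymptotic behaviour, arXiv:2103.03312.
6. M. Bramson, Convergence of solutions of the Kolmogorov equation to travelling waves, *Mem. Amer. Math. Soc.* 44 (1983).
7. X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997).
8. P. Daskalopoulos, N. Sesum, On the extinction profile of solutions to fast diffusion, *J. Reine Angew. Math.* 622 (2008).
9. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
10. E. DiBenedetto, M. A. Herrero, Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$, *Arch. Ration. Mech. Anal.* 111 (1990).
11. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).
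12. M. Fila, J. L. Vázquez, M. Winkler, E. Yanagida, Rate of convergence to Barenblatt profiles for the fast diffusion equation, arXiv:1106.1790.
13. V. A. Galaktionov, L. A. Peletier, J. L. Vázquez, Asymptotics of the fast-diffusion equation with critical exponent, *SIAM J. Math. Anal.* 31 (2000).
14. R. G. Iagar, A. Sánchez, J. L. Vázquez, Radial equivalence for the two basic nonlinear degenerate diffusion equations, *J. Math. Pures Appl.* 89 (2008).
15. C. Imbert, T. Jin, L. Silvestre, Hölder gradient estimates for a class of singular or degenerate parabolic equations, *Adv. Nonlinear Anal.* 8 (2019).
16. P. Juutinen, P. Lindqvist, J. J. Manfredi, On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation, *SIAM J. Math. Anal.* 33 (2001).
17. J. R. King, Self-similar behaviour for the equation of fast nonlinear diffusion, *Philos. Trans. Roy. Soc. London A* 343 (1993).
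18. S. Osher, J. Ralston, $L^1$ stability of travelling waves with applications to convective porous media flow, *Comm. Pure Appl. Math.* 35 (1982).
19. V. D. Repnikov, S. D. Eidelman, Necessary and sufficient conditions for the establishment of a solution of the Cauchy problem, *Dokl. Akad. Nauk SSSR* 167 (1966).
20. N. S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, *Comm. Pure Appl. Math.* 20 (1967).
21. J. L. Vázquez, A survey on mass conservation, self-similarity and related topics in nonlinear diffusion, arXiv:2311.18357.
22. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
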